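\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathbb H}
\newcommand{\step}[1]{\smallskip\noindent$\rhd$ \emph{#1}}

\title[Linear stability and symmetry for spinors]{The CKN inequality for spinors:\\ from linear stability to symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the Caffarelli-Kohn-Nirenberg (CKN) inequalities for the Dirac operator on $\R^d$. In every sufficiently large dimension we solve the symmetry problem for all weights and all subcritical exponents: the optimizers are symmetric if and only if the best symmetric spinor is linearly stable. The same holds in every dimension $d\ge3$ for exponents below a number $p_0>2$ which does not depend on $d$. For all dimensions and exponents we also enclose the two symmetry thresholds between close explicit curves. The main tools are a sharp diamagnetic inequality for spinors on the sphere, which we derive from the geometry of nonpositive curvature, and a Gagliardo-Nirenberg inequality with a remainder term.
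\end{abstract}
\maketitle

\section{Introduction and main result (I)}

A symmetric critical point which is linearly unstable cannot be a minimizer. The converse is a global statement, and there is no general reason for it to hold. It does hold for the scalar inequalities of Caffarelli, Kohn and Nirenberg~\cite{CKN}. There, Catrina and Wang~\cite{CW} discovered symmetry breaking, Felli and Schneider~\cite{FS} computed the region of instability, and Dolbeault, Esteban and Loss~\cite{DEL} proved symmetry everywhere else.

Our subject is the corresponding question for spinors. Let $d\ge3$, let $e_1,\dots,e_d$ be Hermitian matrices on $\Sigma=\mathbb C^{2^{\lfloor d/2\rfloor}}$ with $e_ie_j+e_je_i=2\delta_{ij}$, and let $\D=\sum_je_j\partial_j$. Consider
\begin{equation}\label{SCKN}\tag{SCKN}
\int_{\R^d}\frac{|\D\psi|^2}{|x|^{2\alpha}}\,dx\ge\mathcal C_{\alpha,\beta}\Big(\int_{\R^d}\frac{|\psi|^p}{|x|^{\beta p}}\,dx\Big)^{2/p},\qquad p=\frac{2d}{d-2+2(\beta-\alpha)},
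\end{equation}
for spinors on $\R^d\setminus\{0\}$ such that $|x|^{-\alpha}\D\psi$ and $|x|^{-\alpha-1}\psi$ are square integrable. We take $\alpha<\beta<\alpha+1$, that is, $2<p<\frac{2d}{d-2}$, and $\mathcal C_{\alpha,\beta}$ is the best constant.

For $d=3$ this problem was introduced by Dolbeault, Esteban, Frank and Loss~\cite{DEFL}. As in their work, a spinor is called \emph{symmetric} if it has the form $f(|x|)\chi$ or $f(|x|)(e\cdot x)\chi$ with $f$ scalar and $\chi\in\Sigma$, and $\mathcal C^\star_{\alpha,\beta}$ is the best constant among such spinors. The problem is invariant under $\alpha\mapsto-1-\alpha$ at fixed $p$, and both constants vanish for $\alpha=\frac{d-2}2$. We therefore assume throughout that
\[
\alpha\ge-\tfrac12,\qquad\alpha\ne\tfrac{d-2}2.
\]
It is shown in~\cite{DEFL} that symmetry holds between two thresholds in $\alpha$. The bounds obtained there leave wide gaps, and the description of the symmetry region is posed as an open problem. We solve it in all large dimensions, and for a fixed range of exponents in the remaining ones. By \emph{linear stability} we mean that the second variation of the quotient in~\eqref{SCKN} is nonnegative.

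\begin{theorem}\label{T1}
There is an absolute constant $p_0>2$ such that, if $d\ge3$ and $p\le p_0$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal C_{\alpha,\beta}=\mathcal C^\star_{\alpha,\beta}$;
\item[(ii)] \eqref{SCKN} has optimizers, and all of them are symmetric;
\item[(iii)] the optimizers among symmetric spinors are linearly stable.
\end{enumerate}
In particular, if $d\ge2p_0/(p_0-2)$, they are equivalent for all $\alpha<\beta<\alpha+1$.
\end{theorem}

The thresholds themselves are included. We have not computed $p_0$, and the equivalence is not proved here for $p>p_0$, a case which occurs in finitely many dimensions. In that case Theorem~\ref{T2}~(iii) below still locates the thresholds closely.

\section{Logarithmic variables and main result (II)}

Put $n=d-1$ and equip $\Sp^n$ with its uniform probability measure. In polar coordinates,
\[
\D=(e\cdot\omega)\big(\partial_r-r^{-1}\Gamma\big),\qquad\Gamma=-\sum_{i<j}e_ie_j\,(x_i\partial_j-x_j\partial_i).
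\]
The operator $\Gamma$ is self-adjoint on $\mathrm L^2(\Sp^n,\Sigma)$ and equals $\sigma\cdot L$ if $d=3$. With $a=\frac{d-2}2-\alpha$ and $\psi=r^{-a}\phi(\log r,\omega)$, Inequality~\eqref{SCKN} turns into
\begin{equation}\label{log}
\iint_{\R\times\Sp^n}\big(|\partial_s\phi|^2+|(\Gamma+a)\phi|^2\big)\,ds\,d\omega\ge C_{\alpha,p}\,\|\phi\|_p^2,\qquad\phi\in\mathrm H^1(\R\times\Sp^n,\Sigma).
\end{equation}
Let $C^\star_{\alpha,p}$ be the constant for symmetric spinors. As in~\cite[Appendix A]{DEFL}, it is attained at $u_\star(s)\chi$, where
\[
u_\star^{p-2}=\tfrac p2\,a^2\cosh^{-2}\big(\tfrac{p-2}2\,a\,s\big).
\]
We say that \emph{symmetry holds} if $C_{\alpha,p}=C^\star_{\alpha,p}$ and the spinors $u_\star(s-s_0)\chi$ are the only optimizers. We say that \emph{symmetry is broken} if $C_{\alpha,p}<C^\star_{\alpha,p}$.

Let $c_+=n/d$, $c_-=1/d$ and $\mathbf c=(\sqrt{c_+},\sqrt{c_-})^{\mathsf T}$. The relevant part of the second variation is the operator on $\mathrm L^2(\R,\R^2)$ given by
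\[
\HH=-\frac{d^2}{ds^2}+\begin{pmatrix}(a+1)^2&0\\0&(a-n)^2\end{pmatrix}-u_\star^{p-2}\big(1+(p-2)\,\mathbf c\,\mathbf c^{\mathsf T}\big).
\]

\begin{theorem}\label{T2}
Let $d\ge3$ and $2<p<\frac{2d}{d-2}$. There are $\alpha_-\in(-\frac12,0)$ and $\alpha_+\in(\frac{d-2}2,\frac{d-1}2)$ such that $\HH\ge0$ if and only if $\alpha_-\le\alpha\le\alpha_+$. Moreover:
\begin{enumerate}
\item[(i)] If $\alpha\notin[\alpha_-,\alpha_+]$, symmetry is broken.
\item[(ii)] If $\alpha\in[\alpha_-,\alpha_+]$ and $p\le p_0$, symmetry holds.
\item[(iii)] With no restriction on $p$, set
\[
\mathsf k(\tau)=n\Big(1-\frac{4\alpha^2}{n+2(n-1)\alpha+\tau}\Big),\qquad\tau_0=\frac{(p-2)^3a^2}{4(3p-2)}.
\]
Symmetry holds if $\frac{p^2-4}4a^2\le\mathsf k(0)$, and it is broken if $\frac{p^2-4}4a^2>\mathsf k(\tau_0)$.
\end{enumerate}
\end{theorem}

For $d=3$ and $p=4$, for example, the bounds of~\cite{DEFL} place the two thresholds in $[-0.336,-0.118]$ and $[0.5,0.869]$. Part (iii) places them in $[-0.251,-0.247]$ and $[0.864,0.867]$.

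Several earlier results are close to ours. For $d=2$ the problem is equivalent to an inequality with an Aharonov-Bohm field~\cite{DFW}. The analogue of the symmetry condition in (iii) is then due to Bonheure, Dolbeault, Esteban, Laptev and Loss~\cite{BDELL}, and the analogue of $\HH$ was studied by Dolbeault, Frank and Weixler~\cite{DFW}. For $d=3$, a note in~\cite{DEFL} reports work of Esteban and Frank which suggests that coupling angular channels enlarges the unstable region.

Two difficulties arise in the proof of (ii). No symmetrization is known for~\eqref{log}, and the thresholds $\alpha_\pm$ and the corresponding zero modes of $\HH$ are not explicit. We address the first one by a family of sharp diamagnetic inequalities, one for each way of weighting the two channels of $\HH$. The zero mode then selects the weights on each sphere $\{s\}\times\Sp^n$ and provides a calibration, which makes the argument exact to second order around $u_\star\chi$. The remaining terms are absorbed by the remainder in a Gagliardo-Nirenberg inequality. This last step is where $p\le p_0$ is needed. It has to be uniform up to the critical exponent, where the remainder vanishes.

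Section~\ref{S3} contains preliminaries. Sections~\ref{S4} and~\ref{S5} give the two symmetry results, Section~\ref{S6} treats instability, and Section~\ref{S7} concludes. The estimates on the zero mode are proved in the appendix.

\section{A change of scale and a monotonicity property}\label{S3}

We use the parameters
\[
m=\frac2{p-2},\quad N=2m+2,\quad\nu=N-d>0,\quad q=2+\frac1m,\quad b=-2\alpha,\quad\mu=\frac m{|a|}.
\]
Thus $p=2+2/m$, $2m=n-1+\nu$, $2a=n-1+b$ and $q<2n/(n-1)$.

Let $\Lambda$ be the operator equal to $\ell$ on spherical harmonics of degree $\ell$, and let $\mathcal M=\Lambda(\Lambda-1)$. On these harmonics $\Gamma$ has the eigenvalue $\ell$ and, if $\ell\ge1$, the eigenvalue $-(\ell+n-1)$; see~\cite{DSS}. Accordingly, the operators
\[
Y_+=(n\Lambda+\Gamma)/d,\qquad Y_-=(\Lambda-\Gamma)/d
\]
have the joint eigenvalues $(\ell,0)$ and $\big(\frac{(n-1)(\ell-1)}d,1+\frac{2(\ell-1)}d\big)$. Hence
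\begin{equation}\label{Y}
Y_\pm\ge0,\qquad Y_++Y_-=\Lambda,\qquad Y_-\le1+\tfrac2{n-1}Y_+,\qquad\Lambda\le1+3Y_+,
\end{equation}
and
\begin{equation}\label{split}
\begin{gathered}
(\Gamma+a)^2-a^2=-\Delta+b\,\Gamma=n\Lambda+b\,\Gamma+\mathcal M,\\
n\Lambda+b\,\Gamma=(n+b)\,Y_++n(1-b)\,Y_-.
\end{gathered}
\end{equation}
After a dilation in $s$, the left side of~\eqref{log} is a multiple of
\[
\mathcal E[\phi]=\iint\big(|\partial_s\phi|^2+|\mathsf A\phi|^2\big),\qquad\mathsf A=m(1+\Gamma/a),
\]
and by~\eqref{split},
\begin{equation}\label{A}
\mathsf A^2=m^2+K_+Y_++K_-Y_-+\mu^2\mathcal M,\qquad K_+=\mu^2(1+2a),\quad K_-=\mu^2n(n-2a).
\end{equation}
Write $T=\tanh t$ and $X=1-T^2$. In the new scale the symmetric optimizer is $u=X^{m/2}$, and the inequality with the symmetric constant reads
\begin{equation}\label{goal}
\mathcal E[\phi]\ge m(m+1)\iint|\phi|^p\qquad\text{whenever}\qquad\iint|\phi|^p=\int_\R X^{m+1}dt.
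\end{equation}
Up to a positive factor, $\HH$ becomes
\begin{equation}\label{H}
\HH=\mathsf h+\operatorname{diag}(K_+,K_-)-NX\,\mathbf c\,\mathbf c^{\mathsf T},\qquad\mathsf h=-\tfrac{d^2}{dt^2}+m^2-m(m+1)X.
\end{equation}
The ground state of $\mathsf h$ is $u$, with eigenvalue $0$. That of $\mathsf h-NX$ is $u\sqrt X$, with eigenvalue $1-N$.

The next lemma is a version of the scaling argument in~\cite[Section 5]{DEFL}.

\begin{lemma}\label{mono}
The numbers $\alpha_\pm$ of Theorem~\ref{T2} exist. At $\alpha=\alpha_\pm$ we have $K_+,K_->0$, and $\HH$ has an even zero mode with positive components. If symmetry holds at $\alpha_-$ and at $\alpha_+$, it holds for all $\alpha\in[\alpha_-,\alpha_+]$.
\end{lemma}

\begin{proof}
Let $a\in(-\frac12,0)$ or $a\in(0,\frac n2)$. Every nonzero eigenvalue $j$ of $\Gamma$ satisfies $j/a>0$ or $j/a<-2$, so $(1+j/a)^2$ increases to infinity as $|a|$ decreases to $0$. The cases $j=1$ and $j=-n$ show that $K_\pm$ do the same. If $K_\pm\ge N$, then $\HH\ge0$. If one of $K_\pm$ is negative or close to $0$, testing with $u$ in that component shows that $\HH\not\ge0$. This happens for $a\le-\frac12$, for $a=\frac n2$, and near these values. So there is exactly one threshold in each of the two intervals.

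At $\alpha=0$ we have $K_\pm=4m^2n/(n-1)^2>2m+1=N-1$, because $2m>n-1$. Hence $\alpha_-<0$. At a threshold, $0$ is the bottom of the spectrum and lies below the essential spectrum. As the off-diagonal entries of $\HH$ are negative, the ground state is simple and positive, and therefore even.

Finally, $\mathcal E$ increases as $|a|$ decreases, while the right side of~\eqref{goal} does not depend on $a$. Thus~\eqref{goal} and the description of its equality cases pass from the thresholds to the values between them.
\end{proof}

\section{A diamagnetic inequality and a first symmetry result}\label{S4}

Norms and scalar products of functions of $\omega$ are taken on $\Sp^n$.

\begin{theorem}\label{dia}
Let $-n<b<1$ and $\kappa=1-\frac{b^2}{n-(n-1)b}$. For all $\Phi\in\mathrm H^1(\Sp^n,\Sigma)$, the modulus $v=|\Phi|$ satisfies
\begin{align}
\langle\Phi,(n\Lambda+b\,\Gamma)\Phi\rangle&\ge\kappa\,n\,\langle v,\Lambda v\rangle,\label{K1}\\
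\langle\Phi,(-\Delta+b\,\Gamma)\Phi\rangle&\ge\kappa\,\|\nabla v\|_2^2.\label{K2}
\end{align}
The constant $\kappa$ is optimal in both inequalities.
\end{theorem}

\begin{proof}
We may assume that $\Phi$ is smooth. Notice that
\begin{equation}\label{kappa}
\frac1{n\kappa}=\frac{c_+}{n+b}+\frac{c_-}{n(1-b)}.
\end{equation}
Optimality is checked in Section~\ref{S6}.

\step{Step 1. Arbitrary extensions.} Let $U$ be a Lipschitz extension of $\Phi$ to the unit ball $B$, which we equip with the measure $r^ndr\,d\omega$. We use the decomposition behind the refined Kato inequalities~\cite{CGH,CV},
\[
\partial_jU=P_j+\tfrac1d\,e_j\D U,\qquad\textstyle\sum_je_jP_j=0,\qquad|\nabla U|^2=|P|^2+\frac1d|\D U|^2.
\]
The middle identity gives $|P_1|^2\le n(|P|^2-|P_1|^2)$, and the same holds in any direction. Therefore $|\nabla|U||\le\sqrt{c_+}\,|P|+\sqrt{c_-/d}\;|\D U|$. By~\eqref{kappa} and the Cauchy-Schwarz inequality,
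\[
n\kappa\,|\nabla|U||^2\le(n+b)|P|^2+\tfrac{n(1-b)}d|\D U|^2=n|\nabla U|^2+b\big(|\nabla U|^2-|\D U|^2\big).
\]
The last bracket is the divergence $-\sum_{i\ne j}\partial_i\langle U,e_ie_j\partial_jU\rangle$, whose integral is $\langle\Phi,\Gamma\Phi\rangle$. Hence
\begin{equation}\label{ext}
n\int_B\big(|\nabla U|^2-\kappa|\nabla|U||^2\big)+b\,\langle\Phi,\Gamma\Phi\rangle\ge0.
\end{equation}
The harmonic extension gives~\eqref{K1}, since $\int_B|\nabla|U||^2\ge\langle v,\Lambda v\rangle$.

\step{Step 2. An extension along geodesics.} Inequality~\eqref{K2} is clear if $b=0$, so let $0<\kappa<1$. For $\varepsilon>0$ consider the Riemannian metric
\[
g=|dz|^2-\kappa\big(d\sqrt{|z|^2+\varepsilon^2}\big)^2
\]
on $\Sigma$. It is smooth, complete and rotationally symmetric. Its warping function $|z|$, as a function of the distance to the origin, is convex with derivative at least $1$. So $(\Sigma,g)$ is simply connected with nonpositive sectional curvature. Consequently, for every point $o$, the map $\exp_o^{-1}$ is $1$-Lipschitz, and $z\mapsto\exp_o(r\exp_o^{-1}z)$ is $r$-Lipschitz for $0\le r\le1$; see~\cite{BH}.

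Let $o$ minimize $\int\operatorname{dist}_g(o,\Phi)^2d\omega$. Then $V=\exp_o^{-1}\Phi$ has mean zero~\cite{Ka}. The Poincar\'e inequality on $\Sp^n$ gives
\[
n\int|V|_g^2\,d\omega\le\int|\nabla\Phi|_g^2\,d\omega.
\]
Define $U(r\omega)=\exp_o(rV(\omega))$. Then $|\partial_rU|_g=|V|_g$ and $|\nabla_\omega U|_g\le r|\nabla\Phi|_g$, so that
\[
n\int_B|\nabla U|_g^2\le\frac nd\int\big(|V|_g^2+|\nabla\Phi|_g^2\big)\,d\omega\le\int|\nabla\Phi|_g^2\,d\omega.
\]
Since $|\nabla U|_g^2\ge|\nabla U|^2-\kappa|\nabla|U||^2$, Inequality~\eqref{ext} yields $\int|\nabla\Phi|_g^2\,d\omega+b\,\langle\Phi,\Gamma\Phi\rangle\ge0$. Letting $\varepsilon\to0$ proves~\eqref{K2}.
\end{proof}

\begin{corollary}\label{first}
Symmetry holds if $\frac{p^2-4}4a^2\le\mathsf k(0)$.
\end{corollary}

\begin{proof}
The assumption implies $-n<b<1$, and $\mathsf k(0)=n\kappa$. By~\eqref{split} and~\eqref{K2}, the left side of~\eqref{log} is at least $\iint(|\partial_sv|^2+\kappa|\nabla_\omega v|^2+a^2v^2)$ with $v=|\phi|$. According to~\cite{DEL}, the minimizers of $\iint(|\nabla v|^2+\lambda v^2)/\|v\|_p^2$ on $\R\times\Sp^n$ depend only on $s$ if $0<\lambda\le4n/(p^2-4)$. After a dilation in $s$ this applies with $\lambda=a^2/\kappa$, and gives $C_{\alpha,p}=C^\star_{\alpha,p}$.

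For an optimizer, $|\phi|$ is thus a multiple of a translate of $u_\star$. Moreover $\langle\phi,(-\Delta+b\Gamma)\phi\rangle=0$, so $\phi$ does not depend on $\omega$. Finally $|\partial_s\phi|=|\partial_s|\phi||$, so $\phi/|\phi|$ is constant.
\end{proof}

We shall need Theorem~\ref{dia} for all $b$ at once. Call $\theta_\pm>0$ \emph{admissible} if $c_+/\theta_++c_-/\theta_-=1$, and set $\Theta=c_+\theta_++c_-\theta_-$. By~\eqref{kappa}, there is $b'\in(-n,1)$ with constant $\kappa'$ such that $n+b'=n\kappa'\theta_+$ and $n(1-b')=n\kappa'\theta_-$. Then $\kappa'\Theta=1$, and we obtain
\begin{equation}\label{theta}
\langle v,\Lambda v\rangle\le H,\qquad\|\nabla v\|_2^2\le nH+\Theta M,
\end{equation}
where $H=\langle\Phi,(\theta_+Y_++\theta_-Y_-)\Phi\rangle$ and $M=\langle\Phi,\mathcal M\Phi\rangle$.

\section{A second symmetry result}\label{S5}

\subsection{A Gagliardo-Nirenberg inequality with a remainder}

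For $0\le v\in\mathrm H^1(\Sp^n)$ with $\|v\|_q=1$ we write
\[
S=\|v\|_2^2,\qquad\Pi=\|v\|_p^p,\qquad I=\|\nabla v\|_2^2,\qquad F=m(1-S).
\]
H\"older's inequality gives $1/\Pi\le S\le1$. We use three known inequalities:
\begin{equation}\label{known}
\Pi^{2/p}\le S+\frac{2I}{mn},\qquad F\le\langle v,\Lambda v\rangle,\qquad I\ge nF+\tfrac14F^2.
\end{equation}
The first is the subcritical Sobolev inequality~\cite{BV,Be}, with equality only for constants. The second is Beckner's trace inequality~\cite{Be}, valid for $q\le2n/(n-1)$. The third follows by Taylor's formula from~\cite[Theorem 1]{DE}, which states that
\[
I\ge\frac{nm}{1+m\gamma}\big(S^{-m\gamma}-S\big),\qquad\gamma=\frac{(q-1)\big(2n^2+1-(n-1)^2q\big)}{(n+2)^2}\ge\frac{2n+1}{(n+2)^2}.
\]

\begin{proposition}\label{GNprop}
With this notation,
\begin{equation}\label{GN}
m^2\Pi+\frac{\nu m^2}N\,\frac{(\Pi-1)^2}\Pi\le m^2S+I+\nu F.
\end{equation}
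\end{proposition}

The limit case $\nu=0$ is due to Wang and Zhang~\cite{WZ1,WZ2}. What matters here is the remainder for $\nu>0$. We obtain it from a pointwise estimate, of Modica and Li-Yau type, for the pressure function used in~\cite{DEL,WZ2}.

\begin{proof}
Let $\mathsf C$ be the infimum, over $\|v\|_q=1$, of
\[
\frac{I+m(m-\nu)S+\nu m(m+1)\Pi^{2/p}}{m^2(\nu+1)\Pi}.
\]
We claim that $\mathsf C=1$. The numerator is at least $I+m^2S$, while $\Pi$ is bounded by a multiple of $\|v\|_{\mathrm H^1}^{2n/(n+2\nu)}$. Minimizing sequences are therefore bounded in $\mathrm H^1$, and a minimizer $v$ exists. With $A=\mathsf C\,\Pi$ it solves
\[
-\Delta v+m(m-\nu)v+m(\nu+1)Av^{q-1}=\mathrm{const}\cdot v^{p-1},
\]
so it is smooth and positive. For $P=v^{-1/m}$ the equation reads
\[
P\Delta P-\tfrac N2|\nabla P|^2+(m-\nu)P^2+(\nu+1)AP=\mathrm{const}.
\]
Let $E$ be the trace-free Hessian of $P$ and $W=\frac1n\Delta P+P-A$. On the sphere $\operatorname{div}E=(n-1)\nabla W$. Differentiating the equation gives
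\[
nP\,\nabla W=N\,E\nabla P+(\nu+1)W\nabla P.
\]
With $j=(\nu+1)/n$ and $w=P^{-j}W$, this says that $nP^{j+1}\nabla w=NE\nabla P$. Its divergence is
\[
\tfrac nN\operatorname{div}(P^{j+1}\nabla w)=|E|^2+(n-1)P^j\,\nabla P\cdot\nabla w+(n-1)\,j\,P^{j-1}|\nabla P|^2\,w.
\]
If $\max w>0$, the strong maximum principle shows that $w$ is constant, and then so is $P$. Otherwise $W\le0$, and integration against $v^q=P^{1-N}$ gives
\[
\mathsf C\,\Pi\ge S+\frac{N-1}{nm^2}\,I.
\]
The first inequality in~\eqref{known}, inserted in the numerator of the quotient, gives the reverse bound, because $n+\nu N=(N-1)(\nu+1)$. So that inequality is saturated. In both cases $v$ is constant, whence $\mathsf C=1$.

The claim can be rewritten as $m^2\Pi+\nu m^2\Psi(\Pi)\le m^2S+I+\nu F$, where $\Psi(x)=x-1-\frac p2(x^{2/p}-1)$. For $x\ge1$ we have $\Psi''(x)\ge2/(Nx^3)$, and hence $\Psi(x)\ge(x-1)^2/(Nx)$.
\end{proof}

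\subsection{The zero mode}

For the rest of this section $\alpha$ is one of the two thresholds, and
\[
\bar\nu=\nu\quad\text{if }\alpha=\alpha_-,\qquad\bar\nu=\nu+1\quad\text{if }\alpha=\alpha_+.
\]
From now on $C$ and the constants in $O(\cdot)$ are \emph{absolute}: they depend neither on $d$ nor on $p$.

Write the zero mode of~\eqref{H} as $(uf_\pm/\sqrt{c_\pm})$ and let $f=f_++f_-$. Then
\begin{equation}\label{sys}
(L+K_\pm)f_\pm=Nc_\pm Xf,\qquad L=-\tfrac{d^2}{dt^2}+2mT\tfrac d{dt}.
\end{equation}
Define smooth even functions of $t$ by
\[
\theta_\pm=c_\pm f/f_\pm,\qquad T\gamma_\pm=-f_\pm'/f_\pm,\qquad X\rho_\pm=(T\gamma_\pm)'.
\]
The pair $\theta_\pm(t)$ is admissible for every $t$, and~\eqref{sys} is equivalent to the Riccati equations
\begin{equation}\label{ric}
K_\pm-T^2\gamma_\pm(\gamma_\pm+2m)=X(N\theta_\pm-\rho_\pm).
\end{equation}
We also set $\Upsilon=\mu^2-T^2\max\{\gamma_+,\gamma_-\}^2$. The following estimates are proved in Appendix~\ref{App}.

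\begin{lemma}\label{ode}
If $m$ is larger than an absolute constant, then for all $t\in\R$:
\begin{enumerate}
\item[(a)] $c_\pm/2\le\gamma_\pm\le3$ and $-C\gamma_\pm\le\rho_\pm\le2\theta_\pm$.
\item[(b)] $\rho_+Y_++\rho_-Y_-\ge\frac1{24}\Lambda-2$.
\item[(c)] If $X\ge\frac34$, then $\gamma_\pm\le3\theta_\pm$, $\rho_\pm>0$ and $\rho_*:=(c_+/\rho_++c_-/\rho_-)^{-1}\ge1-C\bar\nu/m$.
\item[(d)] If $\bar\nu<1$, then $\rho_\pm\ge1-C\bar\nu/X$.
\item[(e)] $\Upsilon\ge X\Theta$, and $\Upsilon\ge(1+\frac1{2n})X\Theta$ if $\alpha=\alpha_+$.
\end{enumerate}
\end{lemma}

\subsection{A calibration}

Let $\eta_0=\varepsilon_0\min\{1,\bar\nu\}$, where $\varepsilon_0\in(0,\frac12]$ is an absolute constant to be fixed below. The constants $C$ do not depend on it. For $t\in\R$ and $0\ne\Phi\in\mathrm H^1(\Sp^n,\Sigma)$ put
\[
\mathcal G=\gamma_+Y_++\gamma_-Y_-,\qquad G=\langle\Phi,\mathcal G\Phi\rangle,\qquad R=\langle\Phi,(\rho_+Y_++\rho_-Y_-)\Phi\rangle,\qquad S=\|\Phi\|_2^2,
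\]
and
\[
\mathcal N(t,\Phi)=T\min_{0\le\eta\le\eta_0}\Big\{mS+(1-\eta)G+\frac{m\eta^2}{2\eta_0}S\Big\}.
\]
The choice $\eta=0$ would give the quadratic form dictated by the linearized problem. The minimization lowers it by a term of order four near the constant spinors, which produces a gain for large $|t|$. In what follows $\eta$ is the minimizing value, $\eta=\eta_0\min\{1,G/(mS)\}$. With $\nabla\mathcal N$ the $\mathrm L^2$-gradient in $\Phi$, define
\[
Q_1=\frac{\|\mathsf A\Phi\|_2^2-\frac14\|\nabla\mathcal N\|_2^2}{m^2X},\qquad Q_2=\frac{\partial_t\mathcal N}{mX}.
\]

\begin{proposition}\label{slice}
If $\varepsilon_0$ is small enough and $m$ is larger than an absolute constant, then $Q_1,Q_2>0$ and
\[
\|\Phi\|_p^p\le Q_1\,Q_2^{1/m}
\]
for all $t$ and $\Phi$. The inequality is strict unless $\Phi$ is constant.
\end{proposition}

\begin{proof}
By homogeneity we take $\|\Phi\|_q=1$. We use $\Pi$, $I$, $F$ for $v=|\Phi|$, and $H$, $M$ as in~\eqref{theta} with the pair $\theta_\pm(t)$. By~\eqref{theta} and~\eqref{known}, $F$ is bounded by the form associated with any admissible pair. We apply this to $\theta_\pm$, to $(1,1)$, and to the admissible multiples of $\gamma_\pm$ and of $\rho_\pm$. In view of Lemma~\ref{ode}~(a) and (c), we find
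\begin{equation}\label{F}
F\le H,\qquad F\le\langle\Phi,\Lambda\Phi\rangle,\qquad F\le CG,\qquad\rho_*F\le R\ \text{ if }X\ge\tfrac34.
\end{equation}
If $S\le\frac12$, then $G\ge m/C$. Hence
\begin{equation}\label{eta}
\eta_0\min\{1,G/m\}\le\eta\le C\eta_0\min\{1,G/m\}.
\end{equation}

\step{Step 1. Lower bounds on $Q_1$ and $Q_2$.} We have $\frac12\nabla\mathcal N=T(m+(1-\eta)\mathcal G+\iota)\Phi$, where $\iota=\frac{m\eta^2}{2\eta_0}\le\frac{\eta G}{2S}$. Let $G_2=\|\mathcal G\Phi\|_2^2$. As $G^2\le SG_2$,
\[
\|(m+(1-\eta)\mathcal G+\iota)\Phi\|_2^2\le\|(m+\mathcal G)\Phi\|_2^2-\eta\big(mG+\tfrac12G_2\big).
\]
On each joint eigenspace, $\mathcal G^2-\gamma_+^2Y_+-\gamma_-^2Y_-$ does not decrease when the smaller of $\gamma_\pm$ is raised to the larger one. It is therefore at most $\max\{\gamma_+,\gamma_-\}^2\mathcal M$. Define $\sigma$, $\mathsf g$ and $\xi$ by
\[
m^2(\Pi+\sigma)=m^2S+NH-F+\frac\Upsilon XM,\qquad\mathsf g=\frac{T^2\eta}{m^2X}\big(mG+\tfrac12G_2\big),\qquad\xi=\frac{R-F}m.
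\]
Then~\eqref{A} and~\eqref{ric} give the first of the bounds
\begin{equation}\label{Q}
Q_1\ge\Pi+\sigma+\mathsf g-\xi/m,\qquad Q_2\ge S+(1-\eta)R/m,
\end{equation}
and the second follows from $\partial_t(TG)=XR$. By Lemma~\ref{ode}~(b) and~\eqref{F}, $1+\xi=S+R/m\ge\frac1{24}$. Since $R\le2H$, we conclude that
\[
Q_2\ge(1+\xi)(1-\zeta),\qquad\zeta=\eta\min\{1,48H/m\}\le\tfrac12.
\]

\step{Step 2. Two bounds on $\sigma$.} The definition of $\sigma$ implies
\begin{equation}\label{s1}
m^2(\Pi-1+\sigma)\ge(m+1)(2H-F)\ge(m+1)\max\{H,m\xi\}.
\end{equation}
We claim that also
\begin{equation}\label{s2}
\sigma\ge\frac{\bar\nu}{Cm}\,\frac{(\Pi-1)^2}\Pi.
\end{equation}
Indeed, $N=n+\nu+1$, so~\eqref{theta} and~\eqref{GN} give
\[
m^2\sigma\ge\frac{\nu m^2}N\,\frac{(\Pi-1)^2}\Pi+(H-F)+\Big(\frac\Upsilon X-\Theta\Big)M.
\]
By Lemma~\ref{ode}~(e) this proves~\eqref{s2} for $\alpha=\alpha_-$. For $\alpha=\alpha_+$, the last two terms add up to at least $(I-nF)/(2n)$, and $n\le3m$. By~\eqref{known} and~\eqref{GN},
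\[
I-nF\ge\max\big\{\tfrac14F^2,\ m^2(\Pi-1)-(m+1)F\big\}\ge\frac{m^2}C\,\frac{(\Pi-1)^2}\Pi,
\]
which completes the proof of~\eqref{s2}.

\step{Step 3. Reduction to an error estimate.} Suppose that $\xi>0$. By~\eqref{s1}, we have $\Pi+\sigma-x/m\ge1+x$ for $0\le x\le\xi$. Thus $x\mapsto(\Pi+\sigma+\mathsf g-x/m)(1+x)^{1/m}$ is positive and nondecreasing on $[0,\xi]$. So, for either sign of $\xi$, we have $Q_1>0$ and
\[
Q_1Q_2^{1/m}\ge\big(\Pi+\sigma+\mathsf g+\xi_-/m\big)(1-\xi_-)^{1/m}(1-\zeta)^{1/m},\qquad\xi_-=\max\{-\xi,0\}\le\tfrac{23}{24}.
\]
Now
\[
(1-\xi_-)^{-1/m}(1-\zeta)^{-1/m}\le1+\frac{\xi_-}m+\frac Cm(\xi_-^2+\zeta),
\]
and $\Pi\zeta\le C\eta(\Pi-1+\sigma)$ by~\eqref{s1}. It therefore suffices to prove that
\begin{equation}\label{err}
\frac Cm(\mathsf E+\sigma)\le\frac{\sigma+\mathsf g}2,\qquad\text{where}\quad\mathsf E=(\Pi-1)(\xi_-+\eta)+\xi_-^2.
\end{equation}
This also gives strict inequality unless $\sigma=0$. In that case $\Pi=1$ by~\eqref{s2}, then $H=0$ by~\eqref{s1}, and $\Phi$ is constant.

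\step{Step 4. The region $X\ge\frac34$.} By~\eqref{F}, Lemma~\ref{ode}~(c) and $1-S\le(\Pi-1)/\Pi$,
\[
\xi_-\le\min\Big\{1,\frac{C\bar\nu}m\Big\}\frac{\Pi-1}\Pi.
\]
So $(\Pi-1)\xi_-+\xi_-^2\le C\sigma$ by~\eqref{s2}. Moreover $G\le3H$, and~\eqref{eta}, \eqref{s1} and~\eqref{s2} give
\[
(\Pi-1)\eta\le C\eta_0(\Pi-1)\min\{1,\Pi-1+\sigma\}\le C\eta_0\Big(\frac{(\Pi-1)^2}\Pi+\sigma\Big)\le C\varepsilon_0m\,\sigma.
\]
The left side of~\eqref{err} is thus at most $C(\varepsilon_0+1/m)\sigma$. We now fix $\varepsilon_0$ so that $C\varepsilon_0\le\frac14$, and~\eqref{err} follows for large $m$.

\step{Step 5. The region $X\le\frac34$.} Here
\[
\mathsf g\ge\frac\eta{8X}\,\mathsf G,\qquad\mathsf G:=\frac{mG+G_2}{m^2}.
\]
By~\eqref{Y} and $\gamma_+\ge\frac13$, we have $M\le CG_2$. Using~\eqref{theta} with the admissible multiple of $\gamma_\pm$, we get $I\le C(nG+G_2)$. Hence~\eqref{GN} gives $\Pi-1\le C\mathsf G$. By Lemma~\ref{ode}~(a) and~\eqref{F} we also have $\xi_-\le CG/m\le C\mathsf G$. Next,
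\[
\xi_-\le\frac{C\min\{1,\bar\nu\}}X\min\{1,G/m\}.
\]
This follows from $\xi_-\le\min\{1,CG/m\}$ unless $\bar\nu/X$ is small. If it is small, Lemma~\ref{ode}~(d) and~\eqref{F} give $R\ge(1-C\bar\nu/X)F$, and we use $F/m\le\min\{1,CG/m\}$. By~\eqref{eta} we infer that $\xi_-+\eta\le C\eta/(\varepsilon_0X)$. Altogether $\mathsf E\le C\mathsf g/\varepsilon_0$, and~\eqref{err} holds for large $m$.
\end{proof}

\subsection{Symmetry at the thresholds}

\begin{theorem}\label{second}
There is an absolute constant $m_0$ such that symmetry holds at $\alpha_-$ and at $\alpha_+$ whenever $m\ge m_0$.
\end{theorem}

\begin{proof}
Let $\phi$ be normalized as in~\eqref{goal} and put $\Pi(s)=\|\phi(s,\cdot)\|_p^p$. As in the mass transport proof of Sobolev's inequality~\cite{CNV}, we match this density with that of the expected optimizer. Define $t(s)$ by
\[
\int_{-\infty}^{t(s)}X^{m+1}dt=\int_{-\infty}^s\Pi\,ds',
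\]
on the open interval where $t(s)$ is finite. Outside this interval $\phi$ vanishes. Inside it, $t$ is locally absolutely continuous and $J:=t'=\Pi/X^{m+1}$, with $X$ evaluated at $t(s)$.

The functions $\|\phi(s)\|_2^2$ and $\langle\phi(s),Y_\pm\phi(s)\rangle$ are absolutely continuous on $\R$ and tend to $0$ at the ends of the interval. So $\mathcal N(t(s),\phi(s))$ is locally absolutely continuous and tends to $0$ there as well. Almost everywhere on $\{\phi(s)\ne0\}$ we have
\begin{align*}
\|\partial_s\phi\|_2^2+\|\mathsf A\phi\|_2^2+\frac d{ds}\mathcal N(t(s),\phi(s))&=\big\|\partial_s\phi+\tfrac12\nabla\mathcal N\big\|_2^2+mX\,(mQ_1+JQ_2)\\
&\ge m(m+1)X\,(Q_1^mQ_2J)^{1/(m+1)}\\
&\ge m(m+1)\,\Pi,
\end{align*}
by the inequality of arithmetic and geometric means and Proposition~\ref{slice}. Both ends of this chain vanish almost everywhere on $\{\phi(s)=0\}$. Integration in $s$ gives~\eqref{goal}.

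If equality holds, Proposition~\ref{slice} shows that $\phi$ does not depend on $\omega$. Then $|\phi|$ is an optimizer in one dimension and $|\phi'|=||\phi|'|$. Hence $\phi=u(s-s_0)\chi$.
\end{proof}

\section{Instability and symmetry breaking}\label{S6}

Let $|\chi|=1$ and $\Xi=e_1(e\cdot\omega)-\omega_1$. The matrix $\Xi$ is skew-Hermitian, $\Xi^*\Xi=1-\omega_1^2$, $\Gamma\omega_1=\Xi$ and $\Gamma\,\Xi=n\omega_1-(n-1)\Xi$. Therefore
\[
\chi_+=n^{-1/2}(n\omega_1+\Xi)\chi,\qquad\chi_-=(\omega_1-\Xi)\chi
\]
are normalized eigenfunctions of $\Gamma$ with eigenvalues $1$ and $-n$. Pointwise,
\[
\operatorname{Re}\langle\chi,\chi_\pm\rangle=\sqrt{c_\pm d}\;\omega_1.
\]
For $\Phi=\chi+\varepsilon(y_+\chi_++y_-\chi_-)$ and $\varepsilon\to0$, both~\eqref{K1} and~\eqref{K2} reduce to $(n+b)y_+^2+n(1-b)y_-^2\ge n\kappa(\mathbf c\cdot y)^2$. By~\eqref{kappa}, this proves that $\kappa$ is optimal.

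\begin{proposition}\label{break}
If $\HH\not\ge0$, then $u_\star\chi$ is linearly unstable and symmetry is broken. This is the case if $\frac{p^2-4}4a^2>\mathsf k(\tau_0)$.
\end{proposition}

\begin{proof}
Let $\varphi=y_+(s)\chi_++y_-(s)\chi_-$ with $y_\pm$ real. It has mean zero on every sphere. The deficit in~\eqref{log}, with constant $C^\star_{\alpha,p}$ and evaluated at $u_\star\chi+\varepsilon\varphi$, has the coefficient of order $\varepsilon^2$
\[
\iint\Big(|\partial_s\varphi|^2+|(\Gamma+a)\varphi|^2-u_\star^{p-2}\big(|\varphi|^2+(p-2)(\operatorname{Re}\langle\chi,\varphi\rangle)^2\big)\Big)=\langle y,\HH y\rangle.
\]
This proves the first assertion. For the second one, test~\eqref{H} with $u\sqrt X\,(\mathbf c+z\,\mathbf c^\perp)$, where $\mathbf c^\perp=(\sqrt{c_-},-\sqrt{c_+})^{\mathsf T}$. The result is a positive multiple of
\[
n-\frac{N-1}{\mu^2}+2b\sqrt n\,z+\Big(n-(n-1)b+\frac1{\mu^2(N+1)}\Big)z^2.
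\]
Its minimum over $z\in\R$ is $\mathsf k(\tau_0)-\frac{p^2-4}4a^2$.
\end{proof}

\section{Proof of the main results}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T2}]
Set $p_0=2+2/m_0$. Lemma~\ref{mono} provides $\alpha_\pm$ and, together with Theorem~\ref{second}, gives (ii). Parts (i) and (iii) follow from Proposition~\ref{break} and Corollary~\ref{first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Clearly (ii) implies (i), and (i) implies (iii). If (iii) holds, then $\HH\ge0$ by Proposition~\ref{break}, and (ii) follows from Theorem~\ref{T2}~(ii).
\end{proof}

\appendix
\section{Estimates on the zero mode}\label{App}

We prove Lemma~\ref{ode}. It is enough to consider $t\ge0$. Relabel the channels so that $K_1<K_2$. Then $(1,2)=(-,+)$ at $\alpha_-$, where $0<b<1$, and $(1,2)=(+,-)$ at $\alpha_+$. Let $\lambda_i>0$ solve $\lambda_i(\lambda_i+2m)=K_i$, and put
\[
\gamma=-\frac{f'}{Tf}=\sum_i\frac{c_i\gamma_i}{\theta_i},\qquad\delta=\gamma_2-\gamma_1,\qquad\vartheta=\theta_1(0),\qquad\Omega_i=\theta_i(2+\gamma-\gamma_i).
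\]
The definitions and~\eqref{ric} give
\[
\theta_i'=T(\gamma_i-\gamma)\theta_i,\qquad T\gamma_i'=X(\rho_i-\gamma_i),\qquad N\theta_i(0)=K_i+\gamma_i(0),
\]
as well as $\theta_i>c_i$ and
\begin{equation}\label{Om}
\Omega_1=2\theta_1+(\theta_1-c_1)\delta,\qquad\Omega_2=2c_2+(\theta_2-c_2)(2-\delta).
\end{equation}
The functions $uf_i$ and their derivatives decay exponentially, so all boundary terms at infinity below vanish. The maximum principles for $L$ are proved by testing with negative parts in $\mathrm L^2(u^2dt)$.

\step{Step 1. Monotonicity.} Differentiating~\eqref{sys}, we get
\begin{equation}\label{dsys}
(L+2mX+K_i)(-f_i')-Nc_iX(-f')=2Nc_iTXf.
\end{equation}
The operator on the left is conjugate to $\HH+2mX>0$ and has negative off-diagonal entries. Hence $f_i'\le0$, that is, $\gamma_i\ge0$.

The function $g=f_1/c_1-f_2/c_2$ solves $(L+K_1)g=(K_2-K_1)f_2/c_2$. So $g>0$, and differentiation gives $g'\le0$. This means that
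\[
\theta_1<1<\theta_2,\qquad\gamma_2/\theta_2\le\gamma\le\gamma_1/\theta_1.
\]
The ratio $r=f_2/f_1$ satisfies
\[
(u^2f_1^2r')'=u^2f_1f_2\,\big[K_2-K_1-NX(\theta_2-\theta_1)\big].
\]
On a maximal interval where $r'>0$ the bracket increases, whereas $u^2f_1^2r'$ is positive and vanishes at both ends. This is impossible, so $r'\le0$. Thus $\delta\ge0$, $\theta_1$ is nonincreasing and $\theta_2$ is nondecreasing.

We now compare with $X^{\lambda/2}$, using $LX^{\lambda/2}=\big(\lambda(\lambda+N-1)X-\lambda(\lambda+2m)\big)X^{\lambda/2}$:
\begin{align*}
\big(u^2f_iX^{\lambda_i/2}\,T(\gamma_i-\lambda_i)\big)'&=u^2f_iX^{1+\lambda_i/2}\big[N\theta_i-\lambda_i(\lambda_i+N-1)\big],\\
\big(u^2fX^{1/2}\,T(\gamma-1)\big)'&=u^2fX^{1/2}\big[N-1-(K_1f_1+K_2f_2)/f\big].
\end{align*}
The brackets are monotone, and the differentiated functions vanish at $0$ and at infinity. We conclude that
\begin{equation}\label{order}
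\lambda_1\le\gamma_1\le\gamma\le1,\qquad\gamma\le\gamma_2\le\lambda_2,\qquad\theta_1\ge\vartheta\sqrt X.
\end{equation}

\step{Step 2. Bounds on $\gamma_1$.} For $\lambda\ge0$, Equations~\eqref{sys} and~\eqref{dsys} give
\[
\big(L+K_i-NX\theta_i+2(m+\lambda)X\big)\big[Tf_i(\gamma_i-\lambda)\big]=TXf_i\big[N\Omega_i-2\lambda(\lambda+N-1)\big].
\]
The operator is positive, because $L+K_i-NX\theta_i$ annihilates $f_i>0$. By the maximum principle,
\begin{equation}\label{cmp}
\tfrac N2\inf\Omega_i\le\gamma_i(\gamma_i+N-1)\le\tfrac N2\sup\Omega_i.
\end{equation}
Since $\Omega_1\le3\vartheta$, this gives the upper bound in
\begin{equation}\label{g1}
(1-C/m)\,\vartheta\le\gamma_1\le(\tfrac32+C/m)\,\vartheta.
\end{equation}
The lower bound follows from $\gamma_1\ge\lambda_1$ and $N\vartheta=K_1+\gamma_1(0)\le(N-1)\lambda_1+2\vartheta$.

\step{Step 3. The equation for $\rho_i$.} Differentiating~\eqref{ric} yields
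\begin{equation}\label{rho}
\frac{\rho_i'}{2T}=(m+1+\gamma_i)(\rho_i-\mathsf s_i),\qquad\mathsf s_i=\frac{(m+1)\Omega_i-m\gamma_i}{m+1+\gamma_i}.
\end{equation}
With $w_i=u^2Xf_i^2$ this reads $(w_i\rho_i)'=w_i'\mathsf s_i$. So $\rho_i(t)$ is the \emph{average} of $\mathsf s_i$ over $(t,\infty)$ for the probability measure $-dw_i/w_i(t)$. This measure gives mass at most $(X(t')/X(t))^{m+1}$ to $(t',\infty)$. The average of $\sqrt X$ is therefore at least $(1-C/m)\sqrt{X(t)}$, and that of $1/X$ is at most $2/X(t)$. From $\Omega_1\ge2\theta_1$, \eqref{order} and~\eqref{g1} we obtain
\begin{equation}\label{r1}
\rho_1\ge-\min\{1,2\gamma_1\},\qquad\rho_1\ge\big(\sqrt3-\tfrac32-\tfrac Cm\big)\vartheta\ge\frac\vartheta5\quad\text{if }X\ge\tfrac34.
\end{equation}
Furthermore,
\[
\big(w_i(\rho_i-2\theta_i)\big)'=2Tw_i\theta_i\big[m(\gamma_i/\theta_i+\gamma_i-\gamma)+2\gamma_i\big]\ge0
\]
by Step 1. Hence $\rho_i\le2\theta_i$.

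Next we show that $\delta\le2$. Let $y=\rho_2-\rho_1$, so that $(T\delta)'=Xy$ and $T\delta'=X(y-\delta)$. If $\delta(t_1)>2$, then $y\ge\delta>2$ at a maximum point of $\delta$ on $[0,t_1]$. Wherever $y,\delta\ge2$, we have $\Omega_2\le2$ and
\[
\frac{y'}{2T}=(m+1+\gamma_2)y+\delta(m+\rho_1)-(m+1)(\Omega_2-\Omega_1)\ge(m+1)y-4\ge2y.
\]
So these two inequalities persist and $Xy\to\infty$. This contradicts $\delta\le\lambda_2$.

It follows that $\gamma_2\le3$ and that $X\theta_2$ is nonincreasing. Also $\gamma_2\ge\frac12$. At $\alpha_-$ this is a consequence of~\eqref{cmp} and $\Omega_2\ge2c_2\ge\frac43$. At $\alpha_+$ it is a consequence of~\eqref{g1} and $\vartheta\ge\frac23$.

\step{Step 4. The case $\alpha=\alpha_+$, and the case of large $\nu$.} We have $\vartheta-c_1=c_1c_2/(\theta_2(0)-c_2)$ and $\theta_2(0)\ge K_2/N$. At $\alpha_+$, $K_2\ge4m^2$, so $\vartheta-c_1\le C/m$. At $\alpha_-$, $K_2\ge4m^2/n$, so $\theta_2(0)\ge1+(\nu-3)/n$ and $\vartheta-c_1\le1/(\nu-3)$ if $\nu>3$. With $\epsilon=\vartheta-c_1+1/m$, we deduce in turn from~\eqref{Om}, \eqref{cmp} and the averaging formula that
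\begin{equation}\label{near}
\Omega_1=2c_1+O(\epsilon),\qquad\gamma_1=c_1+O(\epsilon),\qquad\rho_1=c_1+O(\epsilon).
\end{equation}
Assume that $\alpha=\alpha_+$, or that $\nu\ge\nu_1$ for a large absolute constant $\nu_1$. Then $\gamma_1-\rho_1\le\frac14$ and $\rho_1\ge-\frac1{16}$.

We claim that in these cases $\rho_2\ge\frac14$. Otherwise let $(t_0,t_1)$ be a maximal interval on which $\rho_2<\frac14$. Since $\rho_2(0)=\gamma_2(0)\ge\frac12$, we have $t_0>0$, and $\mathsf s_2(t_0)\ge\frac14$ by~\eqref{rho}. On the interval, $T\gamma_2'\le-X/4\le T\gamma_1'$. Thus $\gamma_2$ and $\delta$ do not increase, $\Omega_2$ does not decrease by~\eqref{Om}, and $\mathsf s_2\ge\frac14$. By~\eqref{rho}, $\rho_2$ decreases, so $t_1=\infty$. But then the averaging formula gives $\rho_2\ge\frac14$, a contradiction.

\step{Step 5. The case $\alpha=\alpha_-$, $\nu\le n$.} At $\alpha_-$ we have
\[
\lambda_2=\mu=\frac{n-1+\nu}{n-1+b},\qquad\lambda_1=(1-b)\mu,\qquad1<\theta_2(0)\le\theta_*:=\frac{\mu(\mu+N-1)}N.
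\]
Hence $\mu>1$, $b<\nu$ and $\theta_*\le\mu^2$. For $\nu\le n$ we get $\mu\le1+C\nu/n$ and $\delta\le b\mu\le C\nu$. By~\eqref{Om}, $\Omega_2\ge2-\delta/d$, so $\mathsf s_2\ge1-C\nu/n$. On the other hand, $\vartheta\ge\lambda_1^2\ge1-2\nu$ and $|\theta_1'|\le\delta T$. So $\theta_1\ge1-C\nu/X$, while $\mathsf s_1\ge2\theta_1-1$. Averaging gives
\begin{equation}\label{small}
\rho_2\ge1-C\nu/n,\qquad\rho_1\ge1-C\nu/X.
\end{equation}
This proves (d).

If $\nu\le\nu_1$, then $n$ is large together with $m$, and~\eqref{small} gives $\rho_2\ge\frac14$. In all cases we now know that $\rho_2\ge\frac14$, which completes (a). We also know that $\rho_+\ge\frac14$ and $\rho_-\ge-\min\{1,\frac{n-1}{16}\}$. By~\eqref{Y}, $\rho_+Y_++\rho_-Y_-\ge\frac18Y_+-1$, and (b) follows.

In (c), only the bound on $\rho_*$ remains. At $\alpha_+$, \eqref{near} gives $1/\rho_*\le1+C/m+4/d\le1+C\bar\nu/m$. At $\alpha_-$ the bound is trivial unless $\nu/n$ is small. In that case $c_2/\rho_2\le c_2+C\nu/n$ by~\eqref{small}. We also have $c_1/\rho_1\le c_1+C\nu/n$. If $\nu$ is below a small absolute constant, this follows from~\eqref{small}. Otherwise it follows from~\eqref{r1}, because
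\[
c_1/\vartheta=1-c_2/\theta_2(0)\le C(1+\nu)/n.
\]
As $n\ge m$ here, (c) is proved.

\step{Step 6. Proof of \textup{(e)}.} At $\alpha_+$ we have $K_2\le nd\mu^2$ and $\mu\ge2m$. Since $X\theta_2$ is nonincreasing,
\[
X\Theta\le1+\theta_2(0)/d\le2+\mu^2n/d.
\]
Thus $(1+\frac1{2n})X\Theta\le3+\mu^2-\frac{\mu^2}{2d}\le\mu^2-9\le\Upsilon$ for large $m$, because $d\le2m+2$.

At $\alpha_-$ it suffices to show that $\Upsilon\ge X\theta_2$. If $\nu\ge2$, we use $\rho_2\le2\theta_2$, \eqref{ric} and $\gamma_2\le\mu$ to find
\[
2mX\theta_2\le\Upsilon+2m(\mu-T^2\gamma_2)\le(1+2m/\mu)\Upsilon=(1+2a)\Upsilon\le2m\Upsilon.
\]
Let $\nu\le2$, so that $\mu=1+O(1/m)$. Put $Z=T(\mu-\gamma_2)\ge0$. Then
\begin{equation}\label{Ups}
\Upsilon=\mu^2X+T(\mu+\gamma_2)Z,
\end{equation}
and we need only consider points $t_0$ with $\theta_2(t_0)>\mu^2$. Since $g'\le0$ and $\gamma\le1$,
\[
1-1/\theta_2=c_1g/f\le(1-1/\theta_*)\cosh t.
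\]
In view of $\theta_*-1=(\mu-1)(\mu+N)/N$, this forces $\cosh t_0\ge2-C/m$, and hence $T(t_0)\ge\frac45$. By~\eqref{ric}, for $t\ge t_0$,
\[
Z'=T(\mu+\gamma_2+2m)Z-NX(\theta_2-\theta_*)\le2T(\mu+m)Z-NTX\big(\theta_2(t_0)-\theta_*\big).
\]
We multiply by $X^{m+\mu}$ and integrate over $(t_0,\infty)$. At $t_0$ this gives
\[
Z\ge\frac N{2(m+\mu+1)}\,X(\theta_2-\theta_*).
\]
The fraction is $1-O(1/m)$, and $T(\mu+\gamma_2)\ge\frac65$. So~\eqref{Ups} yields $\Upsilon\ge X(\mu^2+\theta_2-\theta_*)\ge X\theta_2$. The proof of Lemma~\ref{ode} is complete.\qed

\begin{thebibliography}{99}
\bibitem{Be} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.
\bibitem{BV} M.-F.~Bidaut-V\'eron and L.~V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.
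\bibitem{BDELL} D.~Bonheure, J.~Dolbeault, M.J.~Esteban, A.~Laptev and M.~Loss, \emph{Symmetry results in two-dimensional inequalities for Aharonov-Bohm magnetic fields}, Comm. Math. Phys. 375 (2020), 2071--2087.
\bibitem{BH} M.R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg, \emph{First order interpolation inequalities with weights}, Compositio Math. 53 (1984), 259--275.
\bibitem{CGH} D.M.J.~Calderbank, P.~Gauduchon and M.~Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. 173 (2000), 214--255.
\bibitem{CW} F.~Catrina and Z.-Q.~Wang, \emph{On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math. 54 (2001), 229--258.
\bibitem{CV} D.~Cibotaru and M.~Vieira, \emph{Extended Kato inequalities for conformal operators}, arXiv:2410.15520.
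\bibitem{CNV} D.~Cordero-Erausquin, B.~Nazaret and C.~Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg inequalities}, Adv. Math. 182 (2004), 307--332.
\bibitem{DSS} R.~Delanghe, F.~Sommen and V.~Sou\v cek, \emph{Clifford algebra and spinor-valued functions}, Kluwer, 1992.
\bibitem{DE} J.~Dolbeault and M.J.~Esteban, \emph{Improved interpolation inequalities and stability}, Adv. Nonlinear Stud. 20 (2020), 277--291; arXiv:1908.08235.
\bibitem{DEFL} J.~Dolbeault, M.J.~Esteban, R.L.~Frank and M.~Loss, \emph{The CKN inequality for spinors: symmetry and symmetry breaking}, arXiv:2504.16909.
\bibitem{DEL} J.~Dolbeault, M.J.~Esteban and M.~Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. 206 (2016), 397--440.
\bibitem{DFW} J.~Dolbeault, R.L.~Frank and J.~Weixler, \emph{Symmetry and symmetry breaking in interpolation inequalities for two-dimensional spinors -- Preliminary results}, arXiv:2506.08318.
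\bibitem{FS} V.~Felli and M.~Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type}, J. Differential Equations 191 (2003), 121--142.
\bibitem{Ka} H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.
\bibitem{WZ1} G.~Wang and M.~Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.
\bibitem{WZ2} G.~Wang and M.~Zhang, \emph{Sharp Gagliardo-Nirenberg inequalities under curvature-dimension conditions}, arXiv:2612.16749.
\end{thebibliography}
\end{document}
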